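\documentclass{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\IH}{\mathit{IH}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
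\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Fr}{Fr}

\title{Curious Lefschetz and point counts for cluster varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U$ be the spectrum of an upper cluster algebra of full rank that is finitely generated and has rational singularities. These hypotheses hold for all skew-symmetrizable matrices of full rank with a reddening sequence, and for all locally acyclic cluster varieties of full rank. We prove that the ordinary, compactly supported and intersection cohomology of $U$ are of Hodge--Tate type, and that intersection cohomology has the curious Lefschetz property. In particular, after a finite extension of the ground field, the number of $\F_q$-points of $U$ is a polynomial in $q$. This removes the Louise hypothesis from the corresponding results of Lam and Speyer.

We deduce these statements from a theorem on symplectic varieties with a log Calabi--Yau compactification. Neither the variety nor its compactification is assumed to be smooth.
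\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
A mixed Hodge structure is \emph{Hodge--Tate} if only the types $(p,p)$ occur in it. Let $U$ be a complex variety of even dimension $n$, and let $H^\bullet$ be its cohomology or its intersection cohomology. A class $[\sigma]\in H^2(U)$ of type $(2,2)$ has the \emph{curious Lefschetz property} on $H^\bullet$ if $H^\bullet$ is Hodge--Tate and
\[
[\sigma]^k\colon \Gr^W_{n-2k}H^j\longrightarrow \Gr^W_{n+2k}H^{j+2k}
\]
is an isomorphism for all $j$ and all $k\ge0$. Hausel and Rodriguez-Villegas conjectured this property for character varieties \cite{HRV}, and Mellit proved their conjecture \cite{Me}.

Cluster varieties carry natural $2$-forms \cite{GSV}. Lam and Speyer proved the curious Lefschetz property for these forms, and deduced results on point counts, for cluster varieties of full rank satisfying their \emph{Louise} condition \cite{LS}. This condition strengthens Muller's local acyclicity \cite{Mu} so that a Mayer--Vietoris induction can be run. Later work on the cohomology and point counts of cluster varieties uses similar recursive conditions, such as leaf recurrence and sink recurrence \cite{GL,GLSS,LL}. To our knowledge it has remained open whether the conclusions hold for all locally acyclic cluster varieties of full rank. The same question for matrices with a reddening sequence includes examples with no acyclic cover at all, such as closed surfaces of positive genus with at least two punctures \cite{Mi,Mu}. We answer both questions.

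\begin{theorem*}(Theorems \ref{thm:cluster} and \ref{thm:count})
Let $U$ be the spectrum of the upper cluster algebra of a skew-symmetrizable extended exchange matrix of full rank, with frozen variables inverted. Assume that $U$ is of finite type with rational singularities. This holds if there is a reddening sequence, and if $U$ is locally acyclic. Then:
\begin{enumerate}
\item $H^\bullet(U)$, $H^\bullet_c(U)$ and $\IH^\bullet(U)$ are Hodge--Tate;
\item if $\dim U$ is even, every non-degenerate Gekhtman--Shapiro--Vainshtein form has the curious Lefschetz property on $\IH^\bullet(U)$; if $\dim U$ is odd, this holds for $U\times\C^*$;
\item there are a number field $K$ and a polynomial $E_U\in\Z[q]$ such that $\#U(\F_q)=E_U(q)$ whenever $\F_q$ has large characteristic and contains a residue field of $K$.
\end{enumerate}
\end{theorem*}

In the locally acyclic case $U$ is smooth, so (2) is a statement about ordinary cohomology. Under the Louise hypothesis, \cite{LS} also shows that the mixed Hodge structure splits over $\Q$ and describes the field $K$. We do not extend these two refinements.

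\subsection{Minimal models and symplectic singularities}
The closest earlier result to our method is due to Harder \cite{Ha}. He considers a smooth projective variety with a normal crossing divisor and a non-degenerate logarithmic $2$-form of top weight. He proves the curious Lefschetz property for the complement, using that powers of the form identify $\Omega^p(\log)$ with $\Omega^{n-p}(\log)$. We use his passage from this isomorphism to cohomology.

The compactifications available for a cluster variety, defined by polytopes as in \cite[\S8]{GHKK}, are only log canonical, and we do not assume that $U$ is smooth. Our main task is therefore to establish the isomorphism for the de Rham complex of intersection cohomology on a singular pair. For compact symplectic varieties with isolated singularities, an isomorphism of this kind was obtained by Tighe \cite{Ti}.

\begin{theorem*}(Theorems \ref{thm:IH} and \ref{thm:H})
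Let $(U,\sigma)$ be an affine symplectic variety of dimension $2r$. Assume that $\sigma$ is logarithmic at infinity with real periods, and that $U$ has a normal projective compactification on which $\sigma^r$ has a pole along every boundary divisor (see Definition \ref{def:adm}). Then $[\sigma]$ has the curious Lefschetz property on $\IH^\bullet(U)$, and both $H^\bullet(U)$ and $H_c^\bullet(U)$ are Hodge--Tate.
\end{theorem*}

There are two local ingredients. The first is a support estimate: on a symplectic variety, the $j$-th cohomology sheaf of each Hodge piece of the intersection complex lives in codimension at least $2j+2$ for $j\geq 1$. The second says that a dlt compactification is a product along its boundary, up to finite covers. Together they show that the required isomorphism can be checked in codimension one.

\subsection{Organization of the paper}
In \S\ref{sec:prelim} we collect the facts we use on symplectic varieties and Hodge modules. The support estimate is proved in \S\ref{sec:local}. In \S\ref{sec:models} we study the boundary and prove the second theorem above. In \S\ref{sec:cluster} we compactify cluster varieties using a Newton polytope and prove the first theorem.

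\section{Preliminaries}\label{sec:prelim}

Varieties are complex unless stated otherwise. Local arguments take place in the analytic topology.

\subsection{Symplectic varieties}
A \textbf{symplectic variety} is a normal variety $X$ with a symplectic form $\sigma$ on $X_\reg$ that extends to a regular $2$-form on a resolution. We use the following results.
\begin{itemize}
\item[(S1)] A normal variety with a symplectic form on its smooth locus is a symplectic variety if and only if it has rational Gorenstein singularities \cite{Be,Na1}.
\item[(S2)] A symplectic variety is stratified by finitely many smooth connected algebraic symplectic \textbf{leaves} \cite{Ka1}. Near a point of a leaf of codimension $2c$ it is the Poisson product of a ball in the leaf and a symplectic germ $(\Sigma,0)$ of dimension $2c$, in which $\{0\}$ is the only zero-dimensional leaf. The product is Weinstein's splitting, whose proof by Hamiltonian flows does not require smoothness.
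\item[(S3)] Let $\pi\colon\widetilde X\to X$ resolve rational singularities. Every holomorphic form on $X_\reg$ extends to $\widetilde X$ \cite{KS}. We have $R^1\pi_*\C=0$ and $F^2H^2(\pi^{-1}(x))=0$. A holomorphic $2$-form on $\widetilde X$ pulls back to zero on any smooth variety mapping to a fibre \cite{Na2}.
\end{itemize}

\subsection{Hodge modules}
Let $X$ have dimension $n$, and let $\IC_X$ be its intersection Hodge module \cite{Sa1,Sa2}. Set
\[
I^p_X:=\Gr^F_{-p}\DR(\IC_X)[p-n]\in D^b_{\mathrm{coh}}(X).
\]
This complex restricts to $\Omega^p$ on $X_\reg$ and is zero unless $0\le p\le n$. Write $A^\vee:=R\mathcal{H}om(A,\omega_X^\bullet)[-n]$. Saito's theory gives the following; see also \cite{KS}.
\begin{itemize}
\item[(H1)] $I^p_X$ is a direct summand of $R\pi_*\Omega^p_{\widetilde X}$ for a projective resolution $\pi$, and $\mathcal H^j(I_X^p)=0$ unless $0\le j\le n-p$.
\item[(H2)] $(I^p_X)^\vee\cong I^{n-p}_X$. By (H1) and local duality, the local cohomology $H^j_x(I^p_X)$ at a point $x$ vanishes for $j<n-p$.
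\item[(H3)] There is a spectral sequence $E_1^{p,j}=\mathcal H^j(I^p_X)_x\Rightarrow \IH^{p+j}_x$, where $\IH^i_x:=\mathcal H^{i-n}(\IC_X)_x$. The group $\IH^i_x$ has weights at most $i$, and is zero for $i\ge n>0$.
\end{itemize}
If $\iota\colon V\hookrightarrow Y$ is the complement of a Cartier divisor, we define $J^p$ and $J_c^p$ on $Y$ in the same way from $\iota_*\IC_V$ and $\iota_!\IC_V$. Then $(J^p)^\vee\cong J^{n-p}_c$. For projective $Y$ we have
\begin{equation}\label{eq:hodge}
H^j(Y,J^p)=\Gr_F^p\IH^{p+j}(V).
\end{equation}
The functor $\Gr^F\DR$ commutes with projective direct images and external products.

\section{The intersection complex of a symplectic variety}\label{sec:local}

\begin{definition}
A complex $A\in D^b_{\mathrm{coh}}(X)$ is \textbf{small} if $\mathcal H^j(A)=0$ for $j<0$ and $\codim\Supp\mathcal H^j(A)\ge 2j+2$ for $j\ge1$.
\end{definition}

Smallness is preserved by direct summands and by direct images under finite surjective maps. The next lemma is a form of the uniqueness of coherent intermediate extensions \cite{AB}.

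\begin{lemma}\label{lem:small}
Let $\phi\colon A\to B$ be a morphism that is an isomorphism outside codimension two. If $A$, $B$, $A^\vee$ and $B^\vee$ are small, then $\phi$ is an isomorphism.
\end{lemma}

\begin{proof}
Suppose that the cone $C$ of $\phi$ is non-zero. Localize at a generic point of its support, of codimension $e\ge2$. The four small complexes now lie in degrees at most $e/2-1$. Hence so do $C$ and the cone $C^\vee[1]$ of $\phi^\vee$. The cohomology of $C$ has finite length, so $\mathcal H^i(C)$ is Matlis dual to $\mathcal H^{e-i}(C^\vee)$. As $C^\vee$ lies in degrees at most $e/2$, the complex $C$ lies in degrees at least $e/2$. Thus $C=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:local}
Let $X$ be a symplectic variety. Every $I^p_X$ is small, and $\mathcal H^j(I^p_X)=0$ for $j>p$.
\end{proposition}

\begin{proof}
Both claims are clear on the open leaf. We show by induction on $c\ge1$ that, at each point $x$ of a leaf of codimension $2c$,
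\begin{equation}\label{eq:van}
\mathcal H^j(I^p_X)_x=0\qquad\text{if } j>p\ \text{ or }\ j\ge c .
\end{equation}
This implies the proposition. Write $X=\Delta\times\Sigma$ near $x$ as in (S2). Then
\[
I^p_X=\bigoplus_a\Omega^a_\Delta\boxtimes I^{p-a}_\Sigma ,
\]
so it suffices to prove \eqref{eq:van} for $I^p:=I_\Sigma^p$ at $0$. The same formula and the induction hypothesis show that all the $I^p$ are small on $\Sigma\setminus\{0\}$. Put $d=2c$.

\emph{Step 1: if $p<c$ and $p<j<d-p$, then $\mathcal H^j(I^p)_0=0$.}
Multiplication by $\sigma^{c-p}$ on a resolution, composed with the inclusion and projection of (H1), defines a morphism $I^p\to I^{d-p}$. It is an isomorphism on $\Sigma_\reg$. By (H2) and Lemma \ref{lem:small}, its cone $C$ is supported at $0$. Since $j>p$, we have $\mathcal H^j(I^{d-p})=0$ by (H1). Therefore
\[
\mathcal H^{j-1}(C)_0\longrightarrow\mathcal H^j(I^p)_0
\]
is surjective. This map factors through $H^j_0(I^p)$, because $C$ is supported at $0$. That group vanishes by (H2), as $j<d-p$.

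\emph{Step 2: if $p\le c$, then $\mathcal H^{d-p}(I^p)_0=0$.}
Consider the spectral sequence (H3). The term $E_1^{p,d-p}$ has total degree $d$, so it does not survive. By (H1) there are no terms of total degree $d+1$, so no differential leaves it. A differential arriving at it starts from a subquotient of $E_1^{q,d-1-q}$ with $q<p$. Then $q<c$ and $q<d-1-q<d-q$, so this term is zero by Step 1. Hence $E_1^{p,d-p}=0$.

We conclude as follows. For $p<c$, the two steps leave only the degrees $j\le p\le c-1$. For $p=c$, Step 2 leaves only $j\le c-1$. For $p>c$, (H1) leaves only $j\le d-p\le c-1$.
\end{proof}

The following consequence extends a result of Kaledin \cite{Ka1} on the fibres of symplectic resolutions.

\begin{corollary}\label{cor:stalk}
At every point $x$ of a symplectic variety, $\IH^i_x$ is zero for odd $i$ and is pure of type $(i/2,i/2)$ for even $i$.
\end{corollary}

\begin{proof}
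By Proposition \ref{prop:local}, $E_1^{p,i-p}=0$ for $p<i/2$. So every class in $\IH^i_x$ comes from the step of index $\lceil i/2\rceil$ of the filtered de Rham complex. The adjunction map from $\IC_X$ to its restriction to $x$ respects Hodge filtrations. Thus every type $(p,q)$ in $\IH^i_x$ has $p\ge i/2$, and by Hodge symmetry $q\ge i/2$. Finally, $p+q\le i$ by (H3).
\end{proof}

\section{Minimal models of symplectic varieties}\label{sec:models}

A regular form on a smooth variety is \textbf{logarithmic} if it has logarithmic poles on some, equivalently every, simple normal crossing (snc) compactification.

\begin{definition}\label{def:adm}
An affine symplectic variety $(U,\sigma)$ of dimension $n=2r$ is \textbf{admissible} if:
\begin{itemize}
\item[(M1)] the pullback of $\sigma$ to a resolution $\widetilde U$ is logarithmic;
\item[(M2)] the periods of $\sigma$ on $U_\reg$ are real;
\item[(M3)] $U=Y\setminus D$, where $Y$ is normal and projective, $D$ is the support of an effective Cartier divisor, and $\sigma^r$ has a pole along every component of $D$.
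\end{itemize}
Following \cite{GHK}, we call $(Y,D)$ a \textbf{minimal model} of $U$.
\end{definition}

By (M1), the form $\sigma^r$ has at most a simple pole along any divisor over $Y$. Hence $K_Y+D\sim0$ and $(Y,D)$ is log canonical.

\begin{lemma}\label{lem:class}
The class of $\sigma$ in $H^2(\widetilde U,\C)$ comes from a real class $[\sigma]\in F^2H^2(U)$.
\end{lemma}

\begin{proof}
The class lies in $F^2$ by (M1). By (S3) it vanishes on the fibres of $\widetilde U\to U$, and so lies in the mixed Hodge substructure $H^2(U)\subset H^2(\widetilde U)$. Its imaginary part vanishes over $U_\reg$ by (M2), so it is a real combination of classes of exceptional divisors. This combination is numerically trivial over $U$. It is therefore zero, by the negativity lemma.
\end{proof}

Since $[\sigma]\in F^2\cap\overline{F^2}\cap W_4$, multiplication by $[\sigma]$ is a morphism of real mixed Hodge structures of type $(2,2)$.

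\subsection{The structure along the boundary}
In this subsection and the next we replace $(Y,D)$ by a $\Q$-factorial dlt modification \cite[\S1.4]{Ko}, and put $V=Y\setminus D$. Then $V\to U$ is projective and birational, $V$ is a symplectic variety, and $\operatorname{div}(\sigma^r)=-D$. On the snc locus, $\sigma$ is a non-degenerate form on $T_Y(-\log D)$.

\begin{proposition}\label{prop:product}
Every point of $D$ has a neighbourhood with a finite cover on which the pair is locally isomorphic to $(\C^k,\{t_1\cdots t_k=0\})\times W$ for a normal germ $W$.
\end{proposition}

\begin{proof}
We take successive index one covers of the components of $D$, and keep the notation $(Y,D)$. These covers are \'etale over the smooth locus, so the pair remains dlt. Two components lying over the same original component cannot meet: their intersection would be a union of log canonical centres, at whose generic points the cover is \'etale. Thus the components $D_1,\dots,D_k$ through a point $x$ are Cartier, with equations $t_1,\dots,t_k$.

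Let $\mathcal I=(t_1,\dots,t_k)$, and let $W$ be the germ it defines. Since $Y$ is Cohen--Macaulay and is snc at the generic point of $W$, this germ is reduced. It is the minimal log canonical centre through $x$, so it is normal and has rational singularities \cite[\S4.2]{Ko}. As $W$ is cut out by a regular sequence, $(Y,D)$ is snc along $W_\reg$.

On $W_\reg$, let $\varepsilon=\sum t_i\partial_{t_i}$ be the canonical section of $T_Y(-\log D)|_W$. Write
\[
\sigma(\varepsilon,\cdot)=\sum_j a_j\dlog t_j+\alpha,\qquad\alpha\in\Omega^1_{W_\reg}.
\]
Because $\sigma$ is closed, the $a_j$ are constant and $\alpha$ is closed. By (S3), $\alpha=dh$ for a holomorphic function $h$ on $W$. Extend $h$ to $Y$, and define a vector field $\xi$ by
\[
\sigma(\xi,\cdot)=\sum_j a_j\dlog t_j+dh .
\]
It is regular and logarithmic on the snc locus. By normality, it is a derivation of $\cO_{Y,x}$ that preserves each ideal $(t_j)$. Its restriction to $W_\reg$ is $\varepsilon$. Therefore
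\[
\xi(t_j)\in t_j(1+\mathcal I),\qquad \xi(\cO_{Y,x})\subset\mathcal I .
\]

Choose functions $z_a$ so that $(t,z)$ embeds the germ $Y$ in $\C^k\times\C^l$. Write $\xi(z_a)=\sum_jt_jg_{aj}$. After replacing $z_a$ by $z_a-\sum_jt_jg_{aj}$, we have $\xi(z_a)\in\mathcal I^2$. Hence $\xi$ extends to an ambient vector field that is tangent to the hyperplanes $t_j=0$ and differs from $\varepsilon$ by terms with coefficients in $(t)^2$.

Such a field can be linearized by Moser's method, as in \cite{BLM}. Indeed, let $m_s(t,z)=(st,z)$. The fields $s^{-1}(m_s^*\xi-\varepsilon)$ extend holomorphically to $s=0$, vanish on $\{t=0\}$, and are tangent to the hyperplanes. Integrating them over $0\le s\le1$ conjugates $\xi$ to $\varepsilon$.

In the new coordinates $Y$ is invariant under scaling of $t$, so $Y\subset\C^k\times W$. Both germs are irreducible of dimension $n$, so they are equal.
\end{proof}

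\begin{corollary}\label{cor:Jsmall}
The complexes $J^p$ and $J^p_c$ on $Y$ are small.
\end{corollary}

\begin{proof}
On $V$ this is Proposition \ref{prop:local}. Near $D$ the complexes are summands of the direct images of their counterparts on the finite cover, so we may work on that cover. Its interior is a symplectic variety by (S1), since canonical singularities are preserved by covers that are \'etale in codimension one. The interior contains the product of $W$ with a punctured polydisc, so the complexes $I^q_W$ are small. Now
\[
J^p=\bigoplus_a\Omega^a_{\C^k}(\log D)\boxtimes I_W^{p-a},\qquad
J_c^p=\bigoplus_a\Omega^a_{\C^k}(\log D)(-D)\boxtimes I_W^{p-a},
\]
and the first factors are locally free.
\end{proof}

\subsection{Intersection cohomology}

\begin{theorem}\label{thm:IH}
If $(U,\sigma)$ is admissible, then $[\sigma]$ has the curious Lefschetz property on $\IH^\bullet(U)$.
\end{theorem}

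\begin{proof}
By the decomposition theorem, $\IH^\bullet(U)$ is a summand of $\IH^\bullet(V)$, compatibly with mixed Hodge structures and with the action of $H^\bullet(U)$. So it suffices to treat $V$.

Choose a log resolution $\pi\colon\widetilde Y\to Y$ that is an isomorphism over the snc locus. Put $E=\pi^{-1}(D)$ and $\widetilde V=\widetilde Y\setminus E$. Splitting $\IC_V$ off $R\pi_*\Q_{\widetilde V}[n]$ makes $J^p$ a summand of $R\pi_*\Omega^p_{\widetilde Y}(\log E)$. Multiplication by the logarithmic form $\sigma$ then gives morphisms $L\colon J^p\to J^{p+2}$. Under \eqref{eq:hodge}, they induce the associated graded of multiplication by $[\sigma]$.

For $p\le r$, the morphism $L^{r-p}\colon J^p\to J^{n-p}$ is an isomorphism on the snc locus. By Corollary \ref{cor:Jsmall} and Lemma \ref{lem:small}, it is an isomorphism on $Y$. Let $H^{p,q}_j\subset\IH^j(V,\C)$ denote Deligne's bigrading. Since $[\sigma]$ has type $(2,2)$, we obtain isomorphisms
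\begin{equation}\label{eq:bigraded}
[\sigma]^{r-p}\colon H^{p,q}_j\xrightarrow{\ \sim\ }H^{\,n-p,\;q+n-2p}_{j+n-2p}\qquad(p\le r).
\end{equation}

We finish as in \cite{Ha}. Fix $e\in\Z$ and let $h(p)=\sum_j\dim H^{p,p+e}_j$. By \eqref{eq:bigraded}, $h$ is symmetric about $p=r$. By the complex conjugate of \eqref{eq:bigraded}, it is also symmetric about $p=r-e$. So $h$ has period $2e$ and finite support, which forces $h=0$ unless $e=0$. Thus $\IH^\bullet(V)$ is Hodge--Tate, and \eqref{eq:bigraded} with $p=q$ is the curious Lefschetz property.
\end{proof}

\subsection{Leaves and ordinary cohomology}

\begin{lemma}\label{lem:leaf}
Let $(U,\sigma)$ be admissible. Let $(S,\sigma_S)$ be a leaf and $S'\to S$ a connected finite \'etale cover. Then the normalization $U'$ of $\overline S\subset U$ in $S'$ is admissible.
\end{lemma}

\begin{proof}
The variety $U'$ is affine. Leaves have even dimension, so $U'\setminus S'$ has codimension at least two, and $\sigma_S$ defines a symplectic form on $U'_\reg$.

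Let $\widetilde U$ be a functorial resolution of $U$, so that it respects the local products of (S2). Let $\widetilde U'$ be a resolution of $U'$. Choose a smooth variety $F$ mapping to $\widetilde U'\times_U\widetilde U$ such that $F\to\widetilde U'$ is projective, surjective and generically finite. Locally along $S$ we have $\sigma=\sigma_S+\sigma_\Sigma$, and $\sigma_\Sigma$ vanishes on the fibre over $0$ by (S3). Hence $\sigma$ and $\sigma_S$ have the same pullback to $F$. This pullback is regular and logarithmic, and has real class by Lemma \ref{lem:class}. Taking the trace shows that $\sigma_S$ has these three properties on $\widetilde U'$. So $U'$ is a symplectic variety satisfying (M1) and (M2).

Now let $(Y,D)$ be a minimal model of $U$. The bivector $\sigma^{-1}$ is regular and logarithmic in codimension one. So $Y$ is a Poisson variety, and $t^{-1}\{t,\cdot\}$ is a derivation of $\cO_Y$ whenever $t$ is a local equation of a Cartier divisor with support $D$. This derivation preserves the closure of $S$ in $Y$. It therefore lifts to the normalization $Z$ of that closure \cite{Se}, and so does the Poisson bracket \cite{Ka2}. Thus $\{t,\cO_Z\}\subset t\cO_Z$.

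It follows that the Poisson bivector of $Z$ degenerates along each boundary divisor. Equivalently, the top power of $\sigma_S$ has a pole there. A pole of a top form persists under finite covers, so the normalization of $Z$ in $S'$ satisfies (M3).
\end{proof}

\begin{theorem}\label{thm:H}
If $(U,\sigma)$ is admissible, then $H^\bullet(U)$ and $H^\bullet_c(U)$ are Hodge--Tate.
\end{theorem}

\begin{proof}
Let $\mathcal T$ be the category of bounded complexes of mixed Hodge modules on $U$ whose cohomology and compactly supported cohomology are Hodge--Tate. It is closed under cones, shifts, summands and Tate twists. Let $\iota\colon S\to U$ be a leaf, and let $\V$ be a rational local system on $S$ with finite monodromy, placed in type $(0,0)$. We show by induction on $\dim S$ that $\iota_!\V\in\mathcal T$. This gives $\Q_U\in\mathcal T$.

Choose $S'\to S$ trivializing $\V$, and let $\nu\colon U'\to\overline S$ be as in Lemma \ref{lem:leaf}. The intermediate extension $M=\IC_{\overline S}(\V)$ is a summand of a sum of copies of $\nu_*\IC_{U'}$. By Theorem \ref{thm:IH} and Poincar\'e duality, $M\in\mathcal T$.

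Let $S_1\subset\overline S\setminus S$ be a leaf. The cohomology sheaves of $M|_{S_1}$ are locally constant by (S2). By Corollary \ref{cor:stalk} applied to $U'$, each is a polarizable variation of Hodge structure of a single type $(p,p)$. On a dense open subset it is a subquotient of a higher direct image of $\Q$ from a resolution of $U'$, so it contains a lattice. Its monodromy preserves a lattice and a definite form, and is therefore finite. By induction, the extension by zero of $M|_{S_1}$ lies in $\mathcal T$. Hence so does $M|_{\overline S\setminus S}$, and then so does $\iota_!\V$.
\end{proof}

\section{The case of cluster varieties}\label{sec:cluster}

Let $\widetilde B=(b_{ik})$ be an $n\times m$ extended exchange matrix of rank $m$. There are positive integers $d_i$ with $d_ib_{ik}=-d_kb_{ki}$ for $i,k\le m$. Let $T$ be the torus with coordinates $x_1,\dots,x_n$, and put $\hat y_k=\prod_ix_i^{b_{ik}}$ for $k\le m$.

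By \cite[Corollary 1.9]{BFZ}, the upper cluster algebra $R\subset\C[T]$ has the following description. A Laurent polynomial lies in $R$ if and only if, for all $k\le m$ and $j>0$, its coefficient of $x_k^{-j}$ is divisible by $(1+\hat y_k)^j$. We write $U=\Spec R$.

A \textbf{Gekhtman--Shapiro--Vainshtein form} is a form
\[
\sigma=\sum_{i<j}\omega_{ij}\dlog x_i\wedge\dlog x_j ,
\]
where $\omega$ is a real skew-symmetric matrix with $\omega_{ik}=b_{ik}/d_k$ for $k\le m$. If $n$ is even, the full rank condition implies that $\sigma$ is non-degenerate for a general choice of the remaining entries.

Let $\Omega=\bigwedge_i\dlog x_i$. The divisorial valuations along which $\Omega$ has a pole are exactly the toric ones, given by non-zero vectors of $\Z^n$ \cite[\S1]{GHK}.

\subsection{The minimal model of a Newton polytope}
We consider the following condition.
\begin{itemize}
\item[(N)] The Newton polytope of some $f\in R$ contains $0$ in its interior.
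\end{itemize}
Taking general linear combinations, we see that (N) holds if and only if no non-zero toric valuation is non-negative on $R$.

\begin{lemma}\label{lem:N}
Condition (N) holds in each of the following cases:
\begin{enumerate}
\item the mutable part of $\widetilde B$ has a reddening sequence;
\item $R$ is finitely generated and has rational singularities;
\item $U$ is locally acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $v\in\Z^n$ be non-negative on $R$. Then $v_i\ge0$ for $i\le m$, and $v_i=0$ for $i>m$ because the frozen variables are units. The seed at the end of a reddening sequence has $\mathbf g$-vectors $-e_1,\dots,-e_m$ \cite{NZ,GHKK}. By the separation formula \cite{FZ}, for each $i\le m$ some cluster variable contains a term equal to $x_i^{-1}$ times a frozen monomial. Hence $v_i\le0$, and $v=0$.

(2) The form $\Omega$ is regular on $U$ in codimension one, so it is regular on a resolution. Thus no toric valuation has a centre on $U$.

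(3) Here $U$ is a smooth affine variety \cite{Mu}, and (2) applies.
\end{proof}

The construction below uses the blow-up description of cluster varieties from \cite{GHK}. Compare \cite[\S8]{GHKK} for compactifications by polytopes, and Keel's argument for canonical singularities in \cite{CMMM}.

\begin{proposition}\label{prop:model}
Assume (N). Then $R$ is finitely generated and $U$ has rational Gorenstein singularities. Moreover, $(U,\sigma)$ is admissible for every non-degenerate Gekhtman--Shapiro--Vainshtein form $\sigma$.
\end{proposition}

\begin{proof}
Fix $f$ as in (N). Choose a smooth projective toric variety $P\supset T$ whose fan refines the normal fan of the Newton polytope of $f$. Refining further, we may assume that every $\hat y_k$ is a morphism $P\to\mathbb P^1$, and that $e_1,\dots,e_m$ span rays whose divisors $P_k$ are pairwise disjoint.

The subvarieties $P_k\cap\{\hat y_k=-1\}$ are smooth and transverse to the other toric divisors. Blow them up to obtain $Y_0$, and let $D_0$ be the strict transform of the toric boundary. Then $(Y_0,D_0)$ is snc and $\operatorname{div}(\Omega)=-D_0$. Put $U_0=Y_0\setminus D_0$. Near the $k$-th exceptional divisor, $U_0$ has a coordinate $z$ with
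\begin{equation}\label{eq:chart}
1+\hat y_k=x_kz .
\end{equation}
Comparing with the description of $R$ above, we find $\cO(U_0)=R$.

Write $\operatorname{div}(f)=H-A$, where $A$ is supported on $D_0$ and $H\ge0$ has no component in $D_0$. By (N), every component of $D_0$ has positive coefficient in $A$. Hence
\[
R=\bigcup_{j\geq 0} H^0(Y_0,jA),
\]
and in particular $A$ is big. By the choice of the fan, $H$ contains no stratum of $D_0$. For rational numbers $0<\delta<\epsilon\ll1$, the pair $(Y_0,D_0-\delta A+\epsilon H)$ is therefore klt. Its log canonical divisor is $\Q$-linearly equivalent to $(\epsilon-\delta)A$. By \cite{BCHM}, the ring $\bigoplus_jH^0(Y_0,jA)$ is finitely generated.

Let $Y$ be the $\Proj$ of this ring. It is normal, and $Y_0\dashrightarrow Y$ is a birational contraction. The section $1\in H^0(Y_0,A)$ is non-zero exactly on $U$, so $R$ is finitely generated. Every divisor in $Y\setminus U$ comes from $D_0$, and every divisor in $U$ comes from $U_0$. Thus $\Omega$ has a pole along each boundary divisor and trivializes $K_U$. No toric valuation has a centre on $U$, so $\Omega$ is regular on a resolution of $U$. Hence $U$ has canonical Gorenstein singularities, which are rational.

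Now let $\sigma$ be non-degenerate, so that $\sigma^r$ is a non-zero multiple of $\Omega$. For $k\le m$ we have
\[
\sigma=d_k^{-1}\dlog\hat y_k\wedge\dlog x_k+(\text{terms not involving }x_k).
\]
By \eqref{eq:chart}, $\dlog\hat y_k\wedge\dlog x_k=\hat y_k^{-1}dz\wedge dx_k$. So $\sigma$ is symplectic on $U_0$, and hence on $U_\reg$. By (S1), $U$ is a symplectic variety, and we have just proved (M3). The form $\sigma$ is logarithmic on $T$ and regular on $\widetilde U$, which gives (M1).

It remains to check (M2). On $T$ we have $\operatorname{Im}\sigma=d\eta$, where
\[
\eta=\sum_{i<j}\omega_{ij}\bigl(\log|x_i|\,d\arg x_j-\log|x_j|\,d\arg x_i\bigr).
\]
Take a $2$-cycle in $U_0$ that is transverse to the exceptional divisors. By Stokes' theorem, the integral of $\operatorname{Im}\sigma$ over it is a limit of sums of integrals of $\eta$ over small loops $|x_k|=\rho$. On such a loop $\hat y_k=-1+O(\rho)$, so the integral is $O(\rho\log\rho)$. The periods of $\sigma$ on $U_0$ are therefore real. Outside a subset of codimension two, $U_\reg$ is an open subset of $U_0$, and (M2) follows.
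\end{proof}

By Lemma \ref{lem:N} and Proposition \ref{prop:model}, condition (N) is equivalent to $U$ being of finite type with rational singularities.

\begin{theorem}\label{thm:cluster}
Assume (N). Then $H^\bullet(U)$, $H^\bullet_c(U)$ and $\IH^\bullet(U)$ are Hodge--Tate. If $n$ is even, every non-degenerate Gekhtman--Shapiro--Vainshtein form has the curious Lefschetz property on $\IH^\bullet(U)$. If $n$ is odd, the same holds for $U\times\C^*$.
\end{theorem}

\begin{proof}
For even $n$, combine Proposition \ref{prop:model} with Theorems \ref{thm:IH} and \ref{thm:H}. For odd $n$, append a zero row to $\widetilde B$. This replaces $U$ by $U\times\C^*$ and preserves (N). The assertions about $U$ then follow from the K\"unneth formula.
\end{proof}

\subsection{Point counts}
The variety $U$ is defined over $\Q$. We fix a model of finite type over $\Z$, and set
\[
E_U(q)=\sum_{i,k}(-1)^i\dim\Gr^W_{2k}H^i_c(U)\;q^k .
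\]
The passage from Hodge numbers to Frobenius eigenvalues in the next proof is a standard use of $p$-adic Hodge theory; compare \cite{KL}.

\begin{theorem}\label{thm:count}
Assume (N). There are a finite Galois extension $K/\Q$ and class functions $\chi_k\colon\operatorname{Gal}(K/\Q)\to\Z$ such that, for all large primes $p$ and all $q=p^a$,
\[
\#U(\F_q)=\sum_k\chi_k(\Fr_p^a)\,q^k .
\]
Moreover $\sum_k\chi_k(1)q^k=E_U(q)$. If $U$ is smooth, then $q^nE_U(1/q)=(-1)^nE_U(q)$.
\end{theorem}

\begin{proof}
Let $Y_\bullet$ be a weight complex of $U$ \cite{GS}. This is a bounded complex of smooth projective varieties over $\Q$ such that $H^w(Y_\bullet)$ computes $\Gr^W_wH^\bullet_c(U)$. For large $p$, the zeta function of $U$ over $\F_p$ is the alternating product over $w$ of the rational functions
\[
Z_w(t)=\prod_i\det\bigl(1-t\Fr_p\mid H^w(Y_i,\Q_\ell)\bigr)^{(-1)^i}\in\Q(t).
\]
By \cite{KM} we may compute $Z_w$ in crystalline cohomology. There $H^w(Y_\bullet)$ is a complex of weakly admissible filtered $\varphi$-modules \cite{Fa}, and these form an abelian category with strict morphisms. By Theorem \ref{thm:cluster}, the cohomology of this complex is zero for odd $w$, and has the single Hodge slope $k$ for $w=2k$. Its only Newton slope is then $k$.

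So $Z_w=1$ for odd $w$, and every reciprocal zero or pole $\alpha$ of $Z_{2k}$ has $p$-adic valuation $k$. The same holds for all conjugates of $\alpha$, since $Z_{2k}\in\Q(t)$. By the Weil conjectures, $\alpha/p^k$ has absolute value one at all other places. It is therefore a root of unity, of degree bounded independently of $p$.

Let $\chi_k$ be the virtual Galois character of $\sum_i(-1)^iH^{2k}(Y_i,\Q_\ell(k))$. We have shown that it takes finitely many values, all integers, on the Frobenius elements of large primes. By continuity and Chebotarev's theorem it is locally constant. So the $\chi_k$ factor through a finite Galois group, and the trace formula gives the first two assertions.

For smooth $U$, the last assertion follows from Poincar\'e duality and the curious Lefschetz property of $U$ or $U\times\C^*$.
\end{proof}

\end{document}
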